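\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm,geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\U}{{\bf U}}\newcommand{\B}{{\bf B}}\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}\newcommand{\A}{{\bf A}}\newcommand{\Q}{{\bf Q}}
\newcommand{\vv}{{\bf v}}\newcommand{\uu}{{\bf u}}\newcommand{\ww}{{\bf w}}
\newcommand{\bxi}{{\bm\xi}}\newcommand{\bpi}{{\bm\pi}}\newcommand{\bdel}{{\bm\delta}}
\newcommand{\G}{{\mathcal G}}\newcommand{\E}{{\mathcal E}}
\newcommand{\R}{{\mathbb R}}\newcommand{\Zh}{{\mathbb Z}_h}
\newcommand{\SK}{{\mathbb S}_K}\newcommand{\SdK}{{\mathbb S}_{\partial K}}
\DeclareMathOperator{\curl}{curl}

\title{\Large\bf Conservative, Divergence-Free and Provably Positive High-Order Schemes for Ideal Magnetohydrodynamics on General Meshes}
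\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper constructs schemes of arbitrary order for ideal magnetohydrodynamics (MHD) on general meshes that are simultaneously positivity-preserving (PP), conservative in all eight variables, and globally divergence-free. The PP schemes of Wu and Shu on such meshes need a nonconservative source term and are only locally divergence-free. Our first construction works on any polytopal mesh in two or three dimensions. After the usual scaling limiter, the magnetic field is projected onto the divergence-free fields, and the total energy receives a correction that is in flux form and can only raise the internal energy. A multi-state estimate gives explicit wave speeds and a CFL condition of the form known for scalar upwind schemes. For an ideal gas it also gives the minimum entropy principle and fully discrete entropy inequalities. The projection requires one linear solve per stage. Our second construction needs no solve: on shape-regular simplicial meshes we give an explicit, local, conservative and PP constrained transport scheme. It can be blended with any consistent high-order constrained transport scheme, and it reproduces that scheme on resolved smooth flows.
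\end{abstract}

\section{Introduction}

We consider the ideal MHD equations in conservation form,
\begin{equation}\label{eq:MHD}
\U_t+\nabla\cdot\F(\U)={\bf 0},\qquad \nabla\cdot\B=0,
\end{equation}
on a periodic domain $\Omega$ of dimension $d\in\{2,3\}$. The unknown $\U=(\rho,{\bf m},\B,E)$ consists of the density, the momentum ${\bf m}=\rho\vv$, the magnetic field and the total energy. We regard $\R^d$ as a subspace of $\R^3$. The flux in a direction $\bxi\in\R^d$ is
\begin{equation}\label{eq:flux}
\F_\bxi(\U)=(\bxi\cdot\vv)\U+\big(0,\ \bpi,\ -(\bxi\cdot\B)\vv,\ \bpi\cdot\vv\big),
\qquad \bpi=\Big(p+\frac{|\B|^2}2\Big)\bxi-(\bxi\cdot\B)\B ,
\end{equation}
and $\F_i$ denotes the flux in the $i$th coordinate direction. The pressure $p=p(\rho,e)$ is assumed positive when $\rho$ and the specific internal energy $e$ are positive. A scheme is \emph{positivity-preserving} (PP) if its solution remains in
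\[
\G=\Big\{\U:\ \rho>0,\quad \E(\U):=E-\frac{|{\bf m}|^2}{2\rho}-\frac{|\B|^2}{2}=\rho e>0\Big\}.
\]

The positivity of a conservative scheme is tied to a discrete divergence-free condition \cite{Wu18}. The scaling limiter \cite{ZS} that enforces positivity at quadrature nodes destroys this condition. Wu and Shu \cite[Theorem 4.2]{WS} bypassed the conflict by discretizing the Godunov--Powell source term. They obtained high-order PP discontinuous Galerkin (DG) and finite volume schemes on general meshes. These schemes do not conserve momentum, magnetic field or energy, and the normal magnetic field jumps across faces. Wu and Shu left open the design of a limiting procedure that enforces both conditions \cite[Remark 4.2]{WS}. The survey \cite{WZS} discusses the same difficulty.

Later work has followed several routes. Cao, Wu and Yuan \cite{CWY} proved fully discrete inequalities for finite families of entropies on polytopal meshes, and retained the source term; see also \cite{LJS}. Yan, Cao and Wu \cite{YCW} obtained high-order, PP, globally divergence-free central DG schemes. These use overlapping Cartesian meshes and carry auxiliary magnetic averages beside the divergence-free field. The second-order schemes of \cite{DNT,PW} split a non-divergence form of the equations and solve a nonlinear implicit substep. The globally divergence-free method of \cite{LGJZ} addresses entropy stability. Balsara and Bhoriya \cite{BaBh} correct the Poynting flux of Cartesian constrained transport (CT) schemes to improve positivity. One further globally divergence-free PP DG method, from 2026, is cited in \cite[Section 1]{CWY}; we have not had access to it and make no comparison with it.

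The aim of this paper is to obtain positivity, conservation and an exactly divergence-free field together on general meshes. The contributions are as follows.
\begin{enumerate}
\item We give a projection onto divergence-free fields that conserves all variables locally and never lowers the internal energy (Theorem \ref{thm:proj}). Applied after the scaling limiter, it solves the problem of \cite[Remark 4.2]{WS}.
\item We prove a multi-state estimate with explicit wave speeds that do not depend on the weights of the states (Theorem \ref{thm:multi}). It controls positivity and all entropies at once.
\item We construct conservative, globally divergence-free PP schemes of any degree on any polytopal mesh (Theorem \ref{thm:main}). For an ideal gas they obey the minimum entropy principle and any prescribed family of entropy inequalities. Their CFL condition involves only the outgoing wave speed.
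\item We show that the linear solve in the projection can be avoided. On shape-regular simplicial meshes there are explicit local schemes of any order that are conservative, globally divergence-free and PP (Theorems \ref{thm:low} and \ref{thm:high}).
\end{enumerate}

Several ingredients have earlier sources. Projection of the magnetic field goes back to \cite{BB}; see also \cite{Toth}. If the energy is held fixed while the field is corrected, positivity may fail \cite{YCW}, and if the pressure is held fixed, conservation fails \cite{CLTX}. Our energy correction is an elliptic analogue of the energy flux in the hyperbolic cleaning of Derigs et al.\ \cite{Der}, who left open whether a projection can be thermodynamically consistent. Theorem \ref{thm:multi} combines the two-state relaxation estimates of \cite{BKW} with a common velocity like that of Lagrangian nodal solvers \cite{DM}. It replaces \cite[Theorem 2.1]{WS}. Scaling a polynomial to meet an entropy bound is taken from \cite{CWY} and the works cited there. Section \ref{sec:explicit} uses smoothing followed by interpolation, as in \cite{CW}, and convex limiting \cite{GNPT}.

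Section \ref{sec:aux} contains the auxiliary theories. Sections \ref{sec:DG} and \ref{sec:explicit} present the two families of schemes, and Section \ref{sec:con} concludes. Appendix \ref{app} shows that the projection is consistent with the weak form of \eqref{eq:MHD}.

\section{Auxiliary theories}\label{sec:aux}

\subsection{Admissible states and entropies}

We treat two cases together. Each fixes a speed $a$ and a constant $\mu\ge1$.
\begin{itemize}
\item {\bf Case I} (general equation of state): $a$ is any function of the state with $a\ge p/(\rho\sqrt{2e})$, and $\mu=1$.
\item {\bf Case II} (ideal gas, $p=(\gamma-1)\rho e$ with $\gamma>1$): $a=\sqrt{\gamma p/\rho}$ and $\mu=(\gamma+1)/2$.
\end{itemize}
In Case II let $\mathcal S(\U)=\E(\U)/\rho^\gamma$, fix $\kappa\ge0$, and put $\G_\kappa=\{\U\in\G:\mathcal S(\U)>\kappa\}$. Preservation of these sets is the minimum entropy principle. In Case I we take $\kappa=0$ and $\G_0=\G$. Since $\E$ is concave for $\rho>0$, the set $\G_\kappa$ is open and convex.

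In Case II, an \emph{entropy} is a function $\eta=\rho\,g(\mathcal S)$, with $g$ nonincreasing, that is convex as a function of $(\rho,\E)$. It is then convex in $\U$. Its flux is $\eta\vv$. All Harten entropies are of this form.

For a unit vector $\bxi$ define
\[
c(\U;\bxi)=\frac1{\sqrt2}\Bigg[a^2+\frac{|\B|^2}\rho+\sqrt{\Big(a^2+\frac{|\B|^2}\rho\Big)^2-\frac{4a^2(\bxi\cdot\B)^2}\rho}\ \Bigg]^{1/2}.
\]
Then $\max\{a^2,|\B|^2/\rho\}\le c^2\le a^2+|\B|^2/\rho$. In Case II, $c$ is the fast magnetosonic speed.

\begin{lemma}\label{lem:form}
For every $\ww\in\R^3$,
\[
a^2(\bxi\cdot\ww)^2+\rho^{-1}\big|(\bxi\cdot\B)\ww-(\bxi\cdot\ww)\B\big|^2\le c^2|\ww|^2 .
\]
\end{lemma}
\begin{proof}
Choose an orthonormal basis with first vector $\bxi$ in which $\B=(B_1,B_2,0)$. The quadratic form splits into the block $B_1^2/\rho\le c^2$ and a $2\times2$ block with trace $a^2+|\B|^2/\rho$ and determinant $a^2B_1^2/\rho$. The larger eigenvalue of the latter is $c^2$.
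\end{proof}

\subsection{Technical estimates relative to flux}

Consider finitely many states $\U_j\in\G$ with unit vectors $\bxi_j$. Write $b_j=\bxi_j\cdot\B_j$ and $c_j=c(\U_j;\bxi_j)$, and let $\bpi_j$ be given by \eqref{eq:flux}. For any fixed $P_0\in\R$ and $\B_0\in\R^3$, set
\begin{equation}\label{eq:speed}
\widehat\alpha_j=\bxi_j\cdot\vv_j+c_j+\mu\Big(\max_i\,\bxi_j\cdot(\vv_i-\vv_j)+J\Big),
\qquad J=\max_i\frac{|\bpi_i-P_0\bxi_i+b_i\B_0|}{\rho_ic_i}.
\end{equation}
If all the states are equal and $P_0,\B_0$ are their total pressure and field, then $\widehat\alpha_j=\bxi_j\cdot\vv_j+c_j$. In Case II, the choice $P_0=0$, $\B_0={\bf0}$ always gives $J\le\frac32\max_ic_i$, because $|\bpi|\le p+|\B|^2/2\le\frac32\rho c^2$.

\begin{theorem}\label{thm:multi}
Let the weights $s_j\ge0$, not all zero, satisfy
\begin{equation}\label{eq:closed}
\sum_js_j\bxi_j={\bf0},\qquad\sum_js_jb_j=0 .
\end{equation}
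Let $\alpha_j\ge\widehat\alpha_j$ and $\nu_j=\alpha_j-\bxi_j\cdot\vv_j$. Then there are numbers $\nu_j^*>0$ and states $\U_j^*$ such that
\begin{equation}\label{eq:mix}
\sum_js_j\nu_j^*=\sum_js_j\alpha_j,\qquad
\sum_js_j\nu_j^*\U_j^*=\sum_js_j\big(\alpha_j\U_j-\F_{\bxi_j}(\U_j)\big),
\end{equation}
with $\nu_j^*\rho_j^*=\nu_j\rho_j>0$ and $\E(\U_j^*)\ge0$. In Case II, moreover, $\mathcal S(\U_j^*)\ge\mathcal S(\U_j)$, so that every entropy satisfies
\begin{equation}\label{eq:mixent}
\nu_j^*\eta(\U_j^*)\le(\alpha_j-\bxi_j\cdot\vv_j)\,\eta(\U_j).
\end{equation}
The same holds for states in a compact subset of $\G$, with sums replaced by integrals against a finite measure and maxima by suprema.
\end{theorem}

\begin{proof}
\emph{A common velocity.} We have $\nu_j\ge c_j>0$. Define
\[
\ell_j=\rho_j\nu_j,\qquad
\uu=\frac{\sum_is_i(\ell_i\vv_i-\bpi_i)}{\sum_is_i\ell_i},\qquad \ww_j=\vv_j-\uu .
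\]
By \eqref{eq:closed}, $\sum_is_i\bpi_i=\sum_is_i(\bpi_i-P_0\bxi_i+b_i\B_0)$. This vector has norm at most $J\sum_is_i\ell_i$. Hence $-\bxi_j\cdot\ww_j\le\max_i\bxi_j\cdot(\vv_i-\vv_j)+J$. The right side is nonnegative, so
\begin{equation}\label{eq:sub}
\nu_j\ge c_j+\mu\max\{0,-\bxi_j\cdot\ww_j\}.
\end{equation}

\emph{The states.} Put $\nu_j^*=\alpha_j-\bxi_j\cdot\uu=\nu_j+\bxi_j\cdot\ww_j$, which is positive by \eqref{eq:sub}. With ${\bf r}_j=\ell_j\ww_j-\bpi_j$, define
\[
\nu_j^*\U_j^*=\alpha_j\U_j-\F_{\bxi_j}(\U_j)-\big(0,\ {\bf r}_j,\ b_j\uu,\ {\bf r}_j\cdot\uu\big).
\]
The definition of $\uu$ gives $\sum_js_j{\bf r}_j={\bf0}$. Together with \eqref{eq:closed}, this proves \eqref{eq:mix}.

\emph{Their internal energy.} Drop the index $j$. Let $w_n=\bxi\cdot\ww$, $t=\nu^*/\nu=1+w_n/\nu$ and ${\bf y}=b\ww-w_n\B$. From \eqref{eq:flux},
\[
\rho^*=\rho/t,\qquad\vv^*=\uu,\qquad\B^*=\B+{\bf y}/\nu^*,\qquad
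\nu^*E^*=\nu E-\bpi\cdot\ww-\ell\,\ww\cdot\uu .
\]
Direct expansion gives
\begin{gather*}
\tfrac12\ell(|\vv|^2-|\uu|^2)-\ell\,\ww\cdot\uu=\tfrac12\ell|\ww|^2,\\
\tfrac12\nu|\B|^2-\tfrac12\nu^*|\B^*|^2-\bpi\cdot\ww=-pw_n-\frac{|{\bf y}|^2}{2\nu^*}.
\end{gather*}
Subtract the kinetic and magnetic energies from $\nu^*E^*$ and divide by $\ell=\nu^*\rho^*$. This yields
\begin{equation}\label{eq:estar}
e^*=e-\frac p\rho(t-1)+\frac{|\ww|^2}2-\frac{|{\bf y}|^2}{2\rho\nu^2t}.
\end{equation}
Let $\tau=\min\{t,1\}$. Set $e_\flat=0$ in Case I and $e_\flat=e\,t^{1-\gamma}$ in Case II. Then
\[
e-\frac p\rho(t-1)\ge e_\flat-\frac{a^2(t-1)^2}{2\tau^{2\mu}} .
\]
In Case I this holds because $p^2/\rho^2\le2a^2e$ and $\tau\le1$. In Case II it is Taylor's formula for $e\,t^{1-\gamma}$ at $t=1$, since $a^2=\gamma(\gamma-1)e$. Bernoulli's inequality and \eqref{eq:sub} give $\nu\tau^\mu\ge\nu-\mu\nu(1-\tau)\ge c$. Using $1/t\le\tau^{-2\mu}$ and Lemma \ref{lem:form} in \eqref{eq:estar}, we obtain
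\[
e^*\ge e_\flat+\frac{|\ww|^2}2-\frac{a^2w_n^2+|{\bf y}|^2/\rho}{2\nu^2\tau^{2\mu}}\ge e_\flat .
\]
In Case II this says that $\mathcal S(\U^*)\ge\mathcal S(\U)$. Then \eqref{eq:mixent} follows from $\nu^*\rho^*=\nu\rho$ and the monotonicity of $g$. No step uses the finiteness of the family.
\end{proof}

\subsection{Properties of the projection}\label{sec:proj}

Partition $\Omega$ into polytopes $K$, and fix a conforming simplicial subdivision of this mesh. No subdivision is needed if the cells are simplices. By \emph{faces} we mean the $(d-1)$-simplices of the subdivision that lie on cell boundaries.

Fix $k\ge0$. Let ${\mathbb P}_K$ consist of the functions on $K$ that are polynomials of degree at most $k$ on each simplex. Let ${\mathbb W}_K$ consist of the fields in ${\mathbb P}_K^3$ that are divergence-free in $K$ in the sense of distributions. The globally divergence-free space is
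\[
\Zh=\{\Z:\ \Z|_K\in{\mathbb W}_K\text{ for all }K,\ \text{with continuous normal component across every face}\}.
\]

On each face take a quadrature rule exact for degree $2k$, with nodes $x$ in the relative interior and weights $\omega_x>0$ summing to the measure of the face. Let $\SdK$ be the set of these nodes on $\partial K$, and let $\bxi_{K,x}$ be the outward unit normal at $x$. As in \cite{ZS,WS}, take a cell rule
\[
\langle f\rangle_K=\sum_{x\in\SK}\varpi_xf|_K(x),\qquad\varpi_x>0,\qquad\SK\supset\SdK ,
\]
that gives the exact mean of every $f\in{\mathbb P}_K$. Each node is attached to one simplex of $K$. Such rules exist with any degree of exactness. Indeed, start from a positive rule whose nodes determine the polynomials of that degree, add the face nodes with small weights, and adjust the old weights.

In this section and the next, cell averages mean $\langle\cdot\rangle_K$. We write $\|f\|_h^2=\sum_K|K|\langle|f|^2\rangle_K$.

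Given a piecewise polynomial $\U=(\rho,{\bf m},\B,E)$, let $\widetilde\B\in\Zh$ minimize $\|\widetilde\B-\B\|_h$. Define
\begin{equation}\label{eq:P}
\bdel=\widetilde\B-\B,\qquad
{\mathcal P}\U=\big(\rho,\ {\bf m},\ \widetilde\B,\ E+\widetilde\B\cdot\bdel\big).
\end{equation}
If there are several minimizers, they have the same nodal values and any one may be used. The minimization is a linear problem whose matrix depends only on the mesh. The new energy has degree at most $2k$ when $\U$ has degree $k$. If the cell rule is exact for degree $2k$, then $\widetilde\B$ is the $L^2$ projection and all averages are exact means.

\begin{theorem}\label{thm:proj}
The map $\mathcal P$ has the following properties.
\begin{enumerate}
\item[\rm(i)] At every point where $\rho>0$, we have $\E({\mathcal P}\U)=\E(\U)+\frac12|\bdel|^2$.
\item[\rm(ii)] There are numbers $\lambda_x$, one for each face node and shared by the two adjacent cells, such that
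\begin{equation}\label{eq:Pflux}
\langle{\mathcal P}\U\rangle_K=\langle\U\rangle_K-\frac1{|K|}\sum_{x\in\SdK}\omega_x\lambda_x\big(0,\ {\bf0},\ \bxi_{K,x},\ \bxi_{K,x}\cdot\widetilde\B(x)\big).
\end{equation}
\item[\rm(iii)] For any field $\B^{\rm ex}$, let $\epsilon=\|\B-\B^{\rm ex}\|_h+\inf_{\Z\in\Zh}\|\Z-\B^{\rm ex}\|_h$. Then
\[
\|\bdel\|_h\le\epsilon,\qquad\sum_K|K|\big\langle|\widetilde\B\cdot\bdel|\big\rangle_K\le\|\B\|_h\,\epsilon .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from $\widetilde\B\cdot\bdel-\frac12|\widetilde\B|^2+\frac12|\widetilde\B-\bdel|^2=\frac12|\bdel|^2$.

For (ii), consider the linear functional $\Z\mapsto\sum_K|K|\langle\bdel\cdot\Z\rangle_K$ on $\prod_K{\mathbb W}_K$. By minimality it vanishes on $\Zh$. A polynomial of degree $k$ that vanishes at the nodes of a face is zero, since the face rule integrates its square exactly. So $\Zh$ is the common kernel of the normal jumps at the face nodes, and the functional is a linear combination of these jumps. In other words, there are $\lambda_x$ such that
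\[
|K|\langle\bdel\cdot\Z\rangle_K=-\sum_{x\in\SdK}\omega_x\lambda_x\,\bxi_{K,x}\cdot\Z(x)\qquad\text{for all $K$ and all }\Z\in{\mathbb W}_K .
\]
Constant fields $\Z$ give the magnetic components of \eqref{eq:Pflux}. The choice $\Z=\widetilde\B|_K$ gives the energy component.

For (iii), minimality and the triangle inequality give $\|\bdel\|_h\le\epsilon$. Orthogonality gives $\|\widetilde\B\|_h\le\|\B\|_h$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{remark}
The flux in \eqref{eq:Pflux} is single-valued up to orientation, because $\widetilde\B$ has a continuous normal component. Suppose $\B^{\rm ex}$ is smooth and divergence-free, and the subdivision is shape-regular with mesh size $h$. Then Raviart--Thomas interpolation \cite{BBF} shows that the infimum in {\rm(iii)} is $O(h^{k+1})$. Thus $\mathcal P$ changes an approximation of order $k+1$ by $O(h^{k+1})$, with a constant independent of the smallest pressure.
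\end{remark}

\section{Positivity-preserving schemes on polytopal meshes}\label{sec:DG}

\subsection{The schemes}

Call a piecewise polynomial $\U_h$ \emph{admissible} if $\B_h\in\Zh$ and $\U_h|_K(x)\in\G_\kappa$ for all $K$ and all $x\in\SK$. Let $\U_h^n$ be admissible.

At $x\in\SdK$, let $\U_x^{\rm int}$ and $\U_x^{\rm ext}$ be the traces of $\U_h^n$ from $K$ and from its neighbour $K'$. Apply \eqref{eq:speed} to the family of all these traces on $\partial K$, both traces at $x$ being paired with $\bxi_{K,x}$. Choose
\begin{equation}\label{eq:sigma}
\sigma_{K,x}\ge\max\{0,\widehat\alpha_x^{\rm int},\widehat\alpha_x^{\rm ext}\}.
\end{equation}
Abbreviate $\sigma=\sigma_{K,x}$, $\sigma'=\sigma_{K',x}$ and $\bxi=\bxi_{K,x}$. Then $\sigma+\sigma'\ge2c(\U_x^{\rm int};\bxi)>0$. We use the HLL flux with wave speeds $-\sigma'$ and $\sigma$:
\begin{equation}\label{eq:HLL}
\widehat\F_{K,x}=\frac{\sigma\F_\bxi(\U_x^{\rm int})+\sigma'\F_\bxi(\U_x^{\rm ext})-\sigma\sigma'(\U_x^{\rm ext}-\U_x^{\rm int})}{\sigma+\sigma'}=-\widehat\F_{K',x}.
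\end{equation}
For an entropy $\eta$, define $\widehat q_{K,x}$ by the same formula, with $\eta$ and $\eta\,\bxi\cdot\vv$ in place of $\U$ and $\F_\bxi$. Put
\[
\Gamma_K^\eta=\langle\eta(\U_h^n)\rangle_K-\frac{\Delta t}{|K|}\sum_{x\in\SdK}\omega_x\widehat q_{K,x}.
\]
Fix any family $\mathcal H$ of entropies, empty in Case I. A forward Euler step has three parts.

\medskip\noindent{\bf Step 1.} Update the averages by
\begin{equation}\label{eq:avg}
\overline\U_K=\langle\U_h^n\rangle_K-\frac{\Delta t}{|K|}\sum_{x\in\SdK}\omega_x\widehat\F_{K,x}.
\end{equation}
Let $\U_h^\star$ be any piecewise polynomial with these averages. Its higher moments may come from the DG weak form of \eqref{eq:MHD} or from a finite volume reconstruction. It need not be divergence-free.

\medskip\noindent{\bf Step 2.} On each cell set $\U_h^\theta=\overline\U_K+\theta_K(\U_h^\star-\overline\U_K)$. Here $\theta_K\in[0,1]$ is chosen so that the nodal values lie in $\G_\kappa$ and $\langle\eta(\U_h^\theta)\rangle_K\le\Gamma_K^\eta$ for all $\eta\in\mathcal H$. For $\kappa=0$ and $\mathcal H=\emptyset$, the standard limiter reviewed in \cite[Appendix B]{WS} may be used instead.

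\medskip\noindent{\bf Step 3.} Set $\U_h^{n+1}={\mathcal P}\U_h^\theta$.

\medskip
If the initial data take values in $\G_\kappa$, then so do their exact cell means. Applying Steps 2 and 3, without entropy constraints, to their $L^2$ projection gives an admissible $\U_h^0$.

\subsection{Positivity, conservation and entropy stability}

\begin{theorem}\label{thm:main}
Let $\U_h^n$ be admissible, let the wave speeds satisfy \eqref{eq:sigma}, and assume the CFL condition
\begin{equation}\label{eq:CFL}
\Delta t\,\frac{\omega_x}{|K|}\,\sigma_{K,x}<\varpi_x\qquad\text{for all $K$ and all }x\in\SdK .
\end{equation}
Then $\theta_K=0$ meets the requirements of Step 2, so the scheme is well defined. For every choice of $\theta_K$ that meets them:
\begin{enumerate}
\item[\rm(i)] $\U_h^{n+1}$ is admissible. Its field is globally divergence-free, and its nodal values and cell averages lie in $\G_\kappa$.
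\item[\rm(ii)] All eight variables are locally conserved. The difference $\langle\U_h^{n+1}\rangle_K-\langle\U_h^n\rangle_K$ is the sum of the flux terms in \eqref{eq:avg} and \eqref{eq:Pflux}.
\item[\rm(iii)] For every $\eta\in\mathcal H$ and every cell,
\[
\langle\eta(\U_h^{n+1})\rangle_K\le\langle\eta(\U_h^n)\rangle_K-\frac{\Delta t}{|K|}\sum_{x\in\SdK}\omega_x\widehat q_{K,x}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $K$ and write $\sigma_x=\sigma_{K,x}$, $\bxi_x=\bxi_{K,x}$ and $\beta_x=\sigma_x/(\sigma_x+\sigma_{K',x})\in[0,1]$. The flux \eqref{eq:HLL} can be written as
\begin{equation}\label{eq:split}
\widehat\F_{K,x}=\sigma_x\U_x^{\rm int}-\beta_x\big(\sigma_x\U_x^{\rm int}-\F_{\bxi_x}(\U_x^{\rm int})\big)-(1-\beta_x)\big(\sigma_x\U_x^{\rm ext}-\F_{\bxi_x}(\U_x^{\rm ext})\big).
\end{equation}
Give $\U_x^{\rm int}$ the weight $\omega_x\beta_x$ and $\U_x^{\rm ext}$ the weight $\omega_x(1-\beta_x)$. The two traces have the same normal field, and the face rules are exact for it. Hence the two sums in \eqref{eq:closed} equal
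\[
\int_{\partial K}\bxi\,ds={\bf0}\qquad\text{and}\qquad\int_{\partial K}\bxi\cdot\B_h^n\,ds=0 .
\]
The speeds \eqref{eq:speed} do not depend on the weights. So Theorem \ref{thm:multi} applies to this family, with $\alpha_j=\sigma_x$ for both traces at $x$.

Set $\varpi_x'=\varpi_x-\Delta t\,\omega_x\sigma_x/|K|$ for $x\in\SdK$, and $\varpi_x'=\varpi_x$ at the other nodes. Substituting \eqref{eq:split} into \eqref{eq:avg} and using \eqref{eq:mix} gives
\begin{equation}\label{eq:convex}
\overline\U_K=\sum_{x\in\SK}\varpi_x'\,\U_h^n|_K(x)+\frac{\Delta t}{|K|}\sum_js_j\nu_j^*\,\U_j^* .
\end{equation}
By \eqref{eq:CFL}, every $\varpi_x'$ is positive. The coefficients in \eqref{eq:convex} sum to one, since $\sum_js_j\nu_j^*=\sum_x\omega_x\sigma_x$. The nodal values lie in $\G_\kappa$, and the states $\U_j^*$ have positive density and lie in its closure. Therefore $\overline\U_K\in\G_\kappa$.

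In Case II, apply Jensen's inequality to \eqref{eq:convex} and use \eqref{eq:mixent}. The identity \eqref{eq:split} also holds for $\widehat q_{K,x}$, so the result is $\eta(\overline\U_K)\le\Gamma_K^\eta$ for every entropy. Thus $\theta_K=0$ is allowed.

Step 2 preserves the averages. By Theorem \ref{thm:proj}(i), Step 3 keeps $\rho$ and does not decrease $\E$ at any node. It therefore preserves $\G_\kappa$ and does not increase any entropy. It also returns a field in $\Zh$. This proves (i) and (iii). Part (ii) is Theorem \ref{thm:proj}(ii).
\end{proof}

\begin{remark}
Condition \eqref{eq:CFL} is the one that the same cell rule gives for a scalar upwind scheme with outflow speed $\sigma_{K,x}$. In \cite[Theorem 4.2]{WS}, $\sigma_{K,x}$ is replaced by the sum of an interior speed, the incoming speed and a magnetic jump term. For a constant state at rest and $a=p/(\rho\sqrt{2e})$, that sum is at least $2c$, whereas \eqref{eq:sigma} allows $\sigma_{K,x}=c$. For rough data we do not claim that \eqref{eq:sigma} is always the smaller speed. If only positivity is wanted, one may keep the wave speeds and quadratures of \cite{WS} in two dimensions. Step 3 supplies the discrete divergence-free hypothesis of \cite[Theorem 4.3]{WS}, and that theorem then gives $\overline\U_K\in\G$ under its own CFL condition.
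\end{remark}

\begin{remark}
Admissible functions form a convex set, so parts {\rm(i)} and {\rm(ii)} carry over to strong-stability-preserving Runge--Kutta and multistep methods. When $\mathcal H\ne\emptyset$, limiting each Euler stage may reduce the accuracy. Following \cite{CWY}, one can instead combine the Step 1 outputs and the bounds $\Gamma_K^\eta$ of a multistep method, and then apply Steps 2 and 3 once. By convexity, $\theta_K=0$ is still allowed.
\end{remark}

\section{Explicit positivity-preserving schemes}\label{sec:explicit}

A postprocessing like Step 3 cannot be local if it leaves divergence-free regions unchanged. To see this, take a field whose only divergence is a source and a distant sink. A local map would preserve the nonzero flux through a closed surface separating them. A local scheme must therefore keep the field divergence-free throughout the time step, as CT schemes do. We now show that this is compatible with positivity and conservation.

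We work in Case II with $k\ge1$. The mesh is simplicial and shape-regular, with largest diameter $h$; a polytopal mesh is replaced by its subdivision. All averages are now exact means. We use two standard facts; see \cite[Chapter 2]{BBF}.
\begin{itemize}
\item[(F1)] Let $\Pi$ be the Raviart--Thomas interpolant of index $k$. For $d=2$ it acts on the third component by $L^2$ projection. It maps piecewise $H^1$ divergence-free fields into $\Zh$, fixes $\Zh$, and preserves cell means. There is a constant $\Lambda$, depending only on $k$, $d$ and the shape regularity, such that
\[
\|\Pi\Z-\overline\Z_K\|_{L^2(K)}\le\Lambda h_K\|\nabla\Z\|_{L^2(K)} .
\]
\item[(F2)] Let ${\mathbb A}_h$ be the tangentially continuous N\'ed\'elec space of index $k$. For $d=2$ its third component is continuous and of degree $k+1$. This space has a locally supported basis $\{\ww_i\}$, and $\curl{\mathbb A}_h\subset\Zh$. Its canonical interpolant $I$ satisfies $\curl I\A=\Pi\curl\A$.
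\end{itemize}
By mollification, the last identity holds for every continuous $\A$ with piecewise Lipschitz curl. Both interpolants reproduce constants and are bounded in the maximum norm.

A discrete state $X$ consists of averages $\Q_K=(\bar\rho_K,\bar{\bf m}_K,\bar E_K)$ and a field $\B_h\in\Zh$. Define
\[
\varepsilon_K(X)=\bar E_K-\frac{|\bar{\bf m}_K|^2}{2\bar\rho_K}-\frac1{2|K|}\int_K|\B_h|^2,\qquad
M_K(X)=\varepsilon_K(X)-\kappa\bar\rho_K^\gamma .
\]
The function $M_K$ is concave where $\bar\rho_K>0$. We call $X$ \emph{admissible} if $\bar\rho_K>0$ and $M_K(X)>0$ for all $K$. In that case the function given on $K$ by
\[
\U^\circ=\Big(\bar\rho_K,\ \bar{\bf m}_K,\ \B_h,\ \varepsilon_K+\frac{|\bar{\bf m}_K|^2}{2\bar\rho_K}+\frac{|\B_h|^2}2\Big)
\]
has the averages $\Q_K$ and lies in $\G_\kappa$ at every point. By Jensen's inequality, the initialization of Section \ref{sec:DG}, with a cell rule exact for degree $2k$, gives an admissible $X$.

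A \emph{CT update} is a step of the form
\begin{equation}\label{eq:CT}
\Q_K^{\rm new}=\Q_K-\frac1{|K|}\sum_{F\subset\partial K}{\bf f}_{K,F},\qquad
\B_h^{\rm new}=\B_h-\curl\A_h ,
\end{equation}
where ${\bf f}_{K,F}=-{\bf f}_{K',F}\in\R^5$ and $\A_h\in{\mathbb A}_h$. Such a step keeps the field in $\Zh$. It conserves all eight variables locally, since $\int_K\curl\A_h=\int_{\partial K}\bxi\times\A_h$.

\subsection{First-order scheme}

Interpolation into $\Zh$ can increase the magnetic energy. We pay for this with the heat produced by averaging over a sufficiently wide neighbourhood. Define two even kernels of unit mass,
\[
\varphi(z)=\prod_{i=1}^d\tfrac{15}{16}(1-z_i^2)_+^2,\qquad
\psi(z)=\prod_{i=1}^d\tfrac{35}{16}(1-4z_i^2)_+^3 .
\]
Then $\int|\nabla\varphi|^2/\varphi=10d$, and $|\nabla\psi|+|D^2\psi|\le C_0\varphi$ for a constant $C_0=C_0(d)$. Matrices carry the Frobenius norm. Let
\[
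r=9\Lambda h,\qquad\varphi_r=r^{-d}\varphi(\cdot/r),\qquad\psi_r=r^{-d}\psi(\cdot/r).
\]
Given an admissible $X$, extend $\U^\circ$ periodically and set
\begin{equation}\label{eq:LF}
\widetilde\U=\varphi_r*\U^\circ-\Delta t\sum_{i=1}^d\partial_i\psi_r*\F_i(\U^\circ).
\end{equation}
The new state $X^L$ consists of the cell means of $(\widetilde\rho,\widetilde{\bf m},\widetilde E)$ and the field $\B^L=\Pi\widetilde\B$. The flux $\F(\U^\circ)$ is piecewise polynomial. So $X^L$ is given by finite sums whose coefficients depend only on the mesh and $\Delta t$.

\begin{theorem}\label{thm:low}
The map $X\mapsto X^L$ is a CT update. The result on $K$ depends only on the cells within distance $\sqrt d\,r$ of $K$. Let $X$ be admissible, and assume
\begin{equation}\label{eq:CFL2}
2(\gamma+2)C_0\,\alpha_\infty\Delta t\le r,\qquad
\alpha_\infty=\sup|\vv^\circ|+\sup\sqrt{(\gamma p^\circ+|\B_h|^2)/\rho^\circ}.
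\end{equation}
Then $X^L$ is admissible. Moreover, for every entropy, viewed as a function of $(\rho,\E)$,
\begin{equation}\label{eq:lowent}
\eta\big(\bar\rho_K^L,\varepsilon_K(X^L)\big)\le\frac1{|K|}\int_K\Big(\varphi_r*\eta(\U^\circ)-\Delta t\,\nabla\cdot\big(\psi_r*(\eta(\U^\circ)\vv^\circ)\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
We omit the superscript $\circ$.

\emph{CT form.} Define the continuous functions
\begin{equation}\label{eq:pot}
\begin{aligned}
{\bm\Psi}_i(x)&=\Delta t\,\psi_r*\F_i(\U)(x)+\int_0^1\!\!\int\varphi_r(z)\,z_i\,\U(x-sz)\,dz\,ds,\\
\A(x)&=\Delta t\,\psi_r*(\B\times\vv)(x)+\int_0^1\!\!\int\varphi_r(z)\,\B(x-sz)\times z\,dz\,ds .
\end{aligned}
\end{equation}
In the sense of distributions, $\int_0^1z\cdot\nabla\U(x-sz)\,ds=\U(x)-\U(x-z)$. Also $\curl(\B\times z)=(z\cdot\nabla)\B$ for fixed $z$, because $\nabla\cdot\B=0$. Hence
\[
\widetilde\U=\U-\nabla\cdot{\bm\Psi},\qquad\widetilde\B=\B-\curl\A .
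\]
This gives \eqref{eq:CT}, with $\A_h^L=I\A$ and with ${\bf f}_{K,F}^L$ the $(\rho,{\bf m},E)$ part of $\int_F\bxi\cdot{\bm\Psi}$. Locality is clear from \eqref{eq:LF}.

\emph{Splitting the mean.} Fix $K$ and put
\[
\Phi(y)=\frac1{|K|}\int_K\varphi_r(x-y)\,dx,\qquad{\bf N}(y)=\frac1{|K|}\int_K\nabla\psi_r(x-y)\,dx .
\]
Then $\int\Phi=1$, $|{\bf N}|\le C_0\Phi/r$, $\int{\bf N}={\bf0}$ and $\int{\bf N}\cdot\B=0$. The mean of $\widetilde\U$ over $K$ is $\frac12(\widehat\U+\check\U)$, where
\[
\widehat\U=\int\Phi\,\U\,dy,\qquad\check\U=\int\big(\Phi\,\U-2\Delta t\,\F_{\bf N}(\U)\big)\,dy .
\]

We apply Theorem \ref{thm:multi} with the measure $2\Delta t|{\bf N}|\,dy$, the directions $\bxi={\bf N}/|{\bf N}|$, and $P_0=0$, $\B_0={\bf0}$. The bound on $J$ after \eqref{eq:speed} gives $\widehat\alpha\le\alpha:=(\gamma+2)\alpha_\infty$. We have
\[
\check\U=\int\big(\Phi-2\Delta t\,\alpha|{\bf N}|\big)\U\,dy+\int\big(\alpha\U-\F_\bxi(\U)\big)\,2\Delta t|{\bf N}|\,dy,
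\]
and the first weight is nonnegative by \eqref{eq:CFL2}. So $\check\U$ is an average of states in $\G_\kappa$. By \eqref{eq:mixent},
\begin{equation}\label{eq:check}
\check\U\in\G_\kappa,\qquad\eta(\check\U)\le\int\big(\Phi-2\Delta t\,{\bf N}\cdot\vv\big)\eta(\U)\,dy .
\end{equation}

For the other half, let $\widehat\vv=\widehat{\bf m}/\widehat\rho$, $\zeta^2=\rho|\vv-\widehat\vv|^2+|\B-\widehat\B|^2$ and $V=\int\Phi\,\zeta^2dy$. Expanding the squares gives
\begin{equation}\label{eq:heat}
\E(\widehat\U)=\int\Phi\,\E(\U)\,dy+\frac V2 .
\end{equation}

\emph{The cost of interpolation.} The magnetic flux is ${\bf T}=\vv\otimes\B-\B\otimes\vv$. Let $\widehat{\bf T}$ be its value at $\widehat\U$. Then
\[
|{\bf T}-\widehat{\bf T}|\le2\big(|\vv-\widehat\vv||\B|+|\widehat\vv||\B-\widehat\B|\big)\le2\alpha_\infty\zeta .
\]
Derivatives of the kernels have integral zero. We may therefore subtract $\widehat\B$ and $\widehat{\bf T}$ when differentiating \eqref{eq:LF}. By the Cauchy--Schwarz inequality and \eqref{eq:CFL2},
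\[
|\nabla\widetilde\B(x)|\le\Big(\frac{\sqrt{10d}}r+\frac{2C_0\alpha_\infty\Delta t}{r^2}\Big)\big(\varphi_r*\zeta^2\big)^{1/2}(x)\le\frac6r\big(\varphi_r*\zeta^2\big)^{1/2}(x),
\]
since $\sqrt{30}+\frac13<6$. The mean of $\varphi_r*\zeta^2$ over $K$ is $V$. Thus (F1) gives
\begin{equation}\label{eq:var}
\frac1{|K|}\int_K\big|\B^L-\overline\B^L_K\big|^2\le\frac{36\Lambda^2h^2}{r^2}\,V\le\frac V2 .
\end{equation}

\emph{Conclusion.} The interpolant $\Pi$ preserves cell means. Using the concavity of $\E$, \eqref{eq:heat} and \eqref{eq:var}, we find
\[
\varepsilon_K(X^L)=\E\Big(\frac{\widehat\U+\check\U}2\Big)-\frac1{2|K|}\int_K\big|\B^L-\overline\B^L_K\big|^2
\ge\frac12\int\Phi\,\E(\U)\,dy+\frac12\E(\check\U).
\]
Also $\bar\rho_K^L=\frac12\int\Phi\rho\,dy+\frac12\check\rho>0$. The convexity of $\rho^\gamma$ and \eqref{eq:check} now give $M_K(X^L)>0$. Finally, $\eta$ is convex in $(\rho,\E)$ and nonincreasing in $\E$, so \eqref{eq:check} also gives \eqref{eq:lowent}.
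\end{proof}

The identity used for $\bm\Psi$ shows that the right side of \eqref{eq:lowent} is the old entropy $\eta(\bar\rho_K,\varepsilon_K)$ minus a net flux through $\partial K$. On quasi-uniform meshes, the number of cells in the stencil is bounded independently of $h$.

\subsection{High-order schemes}

Let $X^H$ be the result of any CT update from $X$, with data ${\bf f}^H$ and $\A_h^H$. It may be a complete time step of a high-order method, and it need not be admissible. Write
\[
X^H-X^L=\sum_\iota D_\iota .
\]
There is one increment $D_\iota$ for each face, produced by the flux difference ${\bf f}^H-{\bf f}^L$ on that face. There is also one for each term in the expansion of $\A_h^H-\A_h^L$ in the basis $\{\ww_i\}$. Each cell is affected by at most $m=m(k,d)$ increments.

Let $\theta_\iota$ be the largest number in $[0,1]$ such that $Y=X^L+m\theta_\iota D_\iota$ satisfies
\begin{equation}\label{eq:lim}
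\bar\rho_K(Y)\ge\tfrac12\bar\rho_K^L,\qquad M_K(Y)\ge\tfrac12M_K(X^L)
\end{equation}
on each cell affected by $D_\iota$. This is a local problem in one variable. Define
\begin{equation}\label{eq:blend}
X^{\rm new}=X^L+\sum_\iota\theta_\iota D_\iota .
\end{equation}

\begin{theorem}\label{thm:high}
Let $X$ be admissible and let \eqref{eq:CFL2} hold.
\begin{enumerate}
\item[\rm(i)] The step \eqref{eq:blend} is a CT update, and $X^{\rm new}$ is admissible.
\item[\rm(ii)] Consider a quasi-uniform family of meshes and a Lipschitz function $\U$ with values in a compact subset of $\G_\kappa$. Suppose that, uniformly,
\[
\U^\circ=\U+O(h),\qquad
{\bf f}_{K,F}^H=\Delta t\int_F\F_\bxi^{\Q}(\U)+O(h^{d+1}),\qquad
\A_h^H=\Delta t\,\B\times\vv+O(h^2),
\]
where $\F^{\Q}$ is the $(\rho,{\bf m},E)$ part of the flux. Then $X^{\rm new}=X^H$ for all sufficiently small $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
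Each $D_\iota$ changes one face flux or one coefficient of the potential, so \eqref{eq:blend} has the form \eqref{eq:CT}. On a given cell, $X^{\rm new}$ is a convex combination of $X^L$ and at most $m$ of the states $X^L+m\theta_\iota D_\iota$, each of the latter with weight $1/m$. By concavity, $X^{\rm new}$ satisfies \eqref{eq:lim}. With Theorem \ref{thm:low}, this proves (i).

For (ii), note that $r=O(h)$, that $\Delta t=O(h)$ by \eqref{eq:CFL2}, and that $\int\varphi_r(z)z\,dz={\bf0}$. Formula \eqref{eq:pot} then gives
\[
{\bm\Psi}=\Delta t\,\F(\U)+O(h^2),\qquad I\A=\Delta t\,\B\times\vv+O(h^2).
\]
Hence ${\bf f}^H-{\bf f}^L=O(h^{d+1})$ and $\A_h^H-\A_h^L=O(h^2)$. By scaling, every $D_\iota$ is $O(h)$ in the maximum norm. Likewise, \eqref{eq:LF} gives $\widetilde\U=\U+O(h)$ and $\B^L=\B+O(h)$. So $\bar\rho_K^L$ and $M_K(X^L)$ are bounded below by a positive constant, and adding $mD_\iota$ changes them by $O(h)$. For small $h$, condition \eqref{eq:lim} therefore holds with $\theta_\iota=1$.
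\end{proof}

\begin{remark}
The hypotheses in {\rm(ii)} ask only for first-order consistency. Suppose the unlimited scheme satisfies them at every step for a smooth solution with values in a compact subset of $\G_\kappa$. By induction, the limited scheme then produces the same states on fine meshes, and so has the same order of accuracy. High-order CT schemes on unstructured meshes are given, for example, in \cite{BD}.
\end{remark}

\begin{remark}
Admissible point values can be recovered without changing the field. Let $\U_h$ be a piecewise polynomial with the averages and field of $X^{\rm new}$, and form $\U^\circ$ from $X^{\rm new}$. Then $\U^\circ+\theta(\U_h-\U^\circ)$ has the same averages and field, and it lies in $\G_\kappa$ on the whole cell for small $\theta>0$.
\end{remark}

\section{Conclusions}\label{sec:con}

Provable positivity on general meshes does not require the Godunov--Powell source term. With one linear solve per stage, it can be combined with conservation, a globally divergence-free field and entropy inequalities, for any degree and any polytopal mesh. On shape-regular simplicial meshes, the first two of these properties and positivity are also attained by explicit local schemes of any order.

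The explicit construction has limitations. Its stencil is wide and scales with the largest cell, and we have not optimized its CFL constant. Its entropy inequalities are proved only at first order, and the mesh size below which its limiter is inactive depends on the smallest pressure. We do not know whether an explicit scheme with a nearest-neighbour stencil exists on arbitrary meshes. Our accuracy statements concern the projection and the limiting, and are not convergence theorems for \eqref{eq:MHD}. Only periodic boundaries are treated, and no numerical tests are reported.

\appendix
\section{Weak consistency of the projection}\label{app}

The multipliers in \eqref{eq:Pflux} depend on the whole mesh. One should therefore check that Step 3 cannot alter the jump conditions of a limit solution. Assume that the mesh is simplicial and shape-regular, that $k\ge1$, that the cell rule is exact for degree $2k$, and that $\B_h^\theta$ has degree $k$. Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and inner product of $L^2(\Omega)$. Put $\bdel=\B_h^{n+1}-\B_h^\theta$ and
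\[
{\rm osc}_n^2=\sum_Kh_K\sum_{x\in\SdK}\omega_x\big|\widehat\F_{K,x}^{\B}-\F^{\B}_{\bxi_{K,x}}(\langle\U_h^n\rangle_K)\big|^2,
\]
where the superscript $\B$ selects the magnetic components.

\begin{proposition}
For every Lipschitz function $\phi$ on $\Omega$ and every $\Z\in\Zh$,
\[
|(\phi\Z,\bdel)|\le C\|\nabla\phi\|_\infty\|\Z\|\big(h\|\B_h^\theta-\B_h^n\|+\Delta t\,{\rm osc}_n\big),
\]
where $C$ depends only on $k$, $d$ and the shape regularity.
\end{proposition}

\begin{proof}
Let $L=\|\nabla\phi\|_\infty\|\Z\|$. Solve $\Delta\chi=\nabla\phi\cdot\Z$ on $\Omega$ and put ${\bf g}=\nabla\chi$. Then $\|\nabla{\bf g}\|\le L$, and ${\bf z}=\phi\Z-{\bf g}$ is divergence-free.

On each cell, $\phi\Z-\Pi(\phi\Z)$ is unchanged when $\phi$ is replaced by $\phi$ minus its mean. Hence (F1), the Poincar\'e inequality and an inverse inequality give $\|{\bf z}-\Pi{\bf z}\|\le ChL$. We also have $\bdel\perp\Zh$ and $\|\bdel\|\le\|\B_h^\theta-\B_h^n\|$. Therefore
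\[
|({\bf z},\bdel)|\le ChL\|\B_h^\theta-\B_h^n\| .
\]

Gradients are orthogonal to $\Zh$, so $({\bf g},\bdel)=-({\bf g},\B_h^\theta-\B_h^n)$. Replacing ${\bf g}$ by its cell means ${\bf g}_K$ costs at most $ChL\|\B_h^\theta-\B_h^n\|$. By \eqref{eq:avg} and \eqref{eq:HLL}, what remains is
\[
\Delta t\sum_K\sum_{F\subset\partial K}\sum_{x\in F\cap\SdK}\omega_x\,({\bf g}_K-{\bf g}_F)\cdot\widehat\F_{K,x}^{\B},
\]
where ${\bf g}_F$ is the mean over $F$. Suppose $\widehat\F^{\B}_{K,x}$ is replaced by the flux of the constant state $\langle\U_h^n\rangle_K$. The contribution of $K$ is then $-\Delta t\int_K\sum_{i,j}\partial_i\partial_j\chi\,(v_iB_j-B_iv_j)$, which vanishes by symmetry. The difference is at most $CL\,\Delta t\,{\rm osc}_n$, by the Cauchy--Schwarz inequality and the trace estimate $|F||{\bf g}_K-{\bf g}_F|^2\le Ch_K\|\nabla{\bf g}\|_{L^2(K)}^2$.
\end{proof}

Constant fields $\Z$ test the magnetic correction, and $\Z=\B_h^{n+1}$ tests the energy correction. Suppose that $h\le C\Delta t$, that $\|\B_h^n\|$ stays bounded, and that $\sum_n\Delta t\,(\|\B_h^\theta-\B_h^n\|+{\rm osc}_n)\to0$. These sums are remainders of the kind met in the Lax--Wendroff argument. Then the total contribution of Step 3 to the weak form of \eqref{eq:MHD} tends to zero.

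\end{document}
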